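\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\P{\mathbb{P}}
\def\disk{\mathbb{D}}
\def\U{\mathcal{U}}
\def\St{\mathcal{S}}
\def\Leb{{\sf{Leb}}}
\def\dist{{\sf{dist}}}
\def\m{{\sf{m}}}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$ {\sl #1.--} }

\begin{document}

\title[A short proof of Kummer rigidity]
{Automorphisms of surfaces:\\ a short proof of Kummer rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cantat and Dupont: if an automorphism of a complex projective surface has positive entropy and an absolutely continuous measure of maximal entropy, then it comes from an affine map of a torus. The proof needs neither Pesin theory nor the classification of foliations.

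\vspace{0.15cm}

\noindent{\sc R\'esum\'e.} Nous donnons une preuve courte du th\'eor\`eme de rigidit\'e de Cantat et Dupont, sans th\'eorie de Pesin ni classification des feuilletages.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Maximal entropy and Lebesgue measure}

Consider an automorphism $f$ of a smooth complex projective surface $X$, with topological entropy $\log\lambda>0$. Exactly one invariant probability measure $\mu_f$ has entropy $\log \lambda$ (see \cite{Cantat:Acta, Cantat:Survey, DTD}). This paper is about the pairs $(X,f)$ for which $\mu_f$ is {\bf absolutely continuous}, which means that it gives no mass to sets of zero volume.

\subsection{Kummer examples}

For an affine automorphism of an abelian surface, $\mu_f$ is the Haar measure. Absolute continuity survives when one divides by a finite group normalized by the automorphism and resolves the singularities equivariantly. The pairs obtained in this way are named as follows in \cite{CD}.

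\begin{defi}
We call $(X,f)$ a {\bf Kummer example} when there are an orbifold $X_0$, a birational morphism $\pi\colon X\to X_0$, a finite orbifold cover $q\colon Y\to X_0$ with $Y$ a complex torus, and automorphisms $f_0$ of $X_0$ and $\hat f$ of $Y$ that satisfy $\pi\circ f=f_0\circ\pi$ and $q\circ\hat f=f_0\circ q$.
\end{defi}

\subsection{Main theorem}

Our purpose is to give a new proof of the following result, which had been conjectured by Cantat and by McMullen.

\begin{mainthm}[Cantat and Dupont, \cite{CD}]
Let $f$ be an automorphism of positive entropy of a complex projective surface $X$. If $\mu_f$ is absolutely continuous, then $(X,f)$ is a Kummer example.
\end{mainthm}

\subsection{Earlier proofs}

The argument of \cite{CD} starts from Pesin theory and the laminar structure of the invariant currents. It contracts the periodic curves, and applies a theorem of Dinh and Sibony on the resulting singular surface. It then builds an invariant holomorphic foliation by quasi-conformal methods, and ends with the classification of such foliations by Cantat and Favre \cite{CF}.

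Filip and Tosatti \cite{FT} found a second proof for K3 surfaces, including the non-projective ones, which we do not consider. It uses Yau's Ricci-flat metrics on an orbifold, the Ledrappier--Young formula, Pesin theory, and the same theorem of Dinh and Sibony. Jang \cite{Jang} extended their method to projective hyperk\"ahler manifolds on which $\mu_f$ equals the volume.

None of these tools appears below, and no statement of \cite{CD} or \cite{FT} is used. All surfaces are treated at once. From dynamics, we only take the description of $\mu_f$ as a product $T^+\wedge T^-$ of two currents (Theorem~\ref{thm:currents}) and Poincar\'e recurrence. The other ingredients are classical.

\subsection{Organization of the paper}

We construct the uniformization directly: it is a meromorphic map $\Phi\colon\C^2\dashrightarrow X$ with
\[
\Phi^*T^+=dd^c|z|^2\quad\text{and}\quad \Phi^*T^-=dd^c|w|^2 .
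\]

\subsubsection{Flat curves}
Section~\ref{sec:currents} derives a normality criterion from Jensen's formula. In Section~\ref{sec:flat}, it gives the compactness of the family of \emph{flat curves}. These are the entire curves along which one of the two currents is the Euclidean area and the other one vanishes.

\subsubsection{Renormalization}
In Section~\ref{sec:renorm}, we take a Lebesgue point $x$ of the coefficients of $T^\pm$, and pass to the limit in the maps $v\mapsto f^n(x+\lambda^{-n/2}v)$. This produces two transverse flat curves through $x$. No Lyapunov exponent and no stable manifold is needed.

\subsubsection{Holonomy and conclusion}
In Section~\ref{sec:holonomy}, a second renormalization shows that sliding along one family of flat curves is an isometry between curves of the other family. This defines $\Phi$ near the origin, and a theorem of Rothstein extends it to $\C^2$. Bieberbach's theorem provides the torus in Section~\ref{sec:conclusion}.

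\begin{rem}[Origin of the ideas]
Flat curves, their compactness, and the use of Hurwitz's theorem to separate them come from \cite{CD}; our proofs are different. Renormalization at density points was used by Mayer \cite{Mayer} and by Berteloot and Dupont \cite{BD} for Zdunik's characterization of Latt\`es maps \cite{Zdunik} and its analogue on $\P^k$. Crystallographic groups are obtained from a flat current by Berteloot and Loeb in \cite{BL}. The idea of studying a holonomy by transporting it with the dynamics is due to Ghys \cite{Ghys}.
\end{rem}

\section{Invariant currents and normal families}\label{sec:currents}

We write $B_R$ for the ball of radius $R$ around the origin of $\C^m$, and $\disk_R$ when $m=1$; we set $\disk=\disk_1$ and $dd^c=\frac{i}{\pi}\partial\bar\partial$. We fix an embedding $X\subset\P^k$, and denote by $\kappa$ the Fubini--Study form and by $\dist$ the associated distance on $X$. For the basic theory of currents, see \cite[Chapter III]{Demailly}.

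\subsection{The two currents (see \cite{Cantat:Acta, DS, DTD} and \cite{Cantat:Survey})}

\begin{thm}\label{thm:currents}
There are closed positive $(1,1)$-currents $T^+$ and $T^-$ on $X$, with continuous local potentials, such that
\[
f^*T^\pm=\lambda^{\pm1}T^\pm\quad\text{and}\quad \mu_f=T^+\wedge T^- .
\]
Their cohomology classes are nef elements of $\mathrm{NS}(X)\otimes\R$.
\end{thm}

We set $\mu=\mu_f$, $\omega=T^++T^-$, and $r_n=\lambda^{-n/2}$. Since the potentials are continuous, $T^\pm$ can be pulled back by any holomorphic map, and pull-backs are continuous under locally uniform convergence of the maps. On a Riemann surface, the pull-back is a measure without atoms.

\subsection{Curves of zero area}

Let $\theta$ be the class of $\omega$, and let $P$ be the union of the irreducible curves $C$ with $\theta\cdot C=0$. The next lemma is standard; it is the case of surfaces in Nakamaye's theorem.

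\begin{lem}\label{lem:weight}
The set $P$ is a finite union of curves. There are a constant $c>0$ and a continuous function $\varphi\colon X\to[-\infty,0]$ such that $\varphi^{-1}(-\infty)=P$ and $\omega+dd^c\varphi\geq c\kappa$.
\end{lem}

\begin{proof}
The class $\theta$ is nef and $\theta^2\geq2$, so $\theta$ is big. By Kodaira's lemma \cite[\S 2.2]{Lazarsfeld}, $\theta=H+E+F$, where $H$ is an ample class and $E$ and $F$ are effective $\R$-divisors; we put in $F$ the components that lie in $P$, and in $E$ the other ones. For an irreducible curve $C\subset P$ we get $F\cdot C\leq -H\cdot C<0$. Hence $P$ is the support of $F$.

Since $\theta$ is positive on each component of $E$, the class $(1-\varepsilon)\theta+\varepsilon E$ is nef for small $\varepsilon>0$. Adding $\varepsilon H$, we see that $\theta-\varepsilon F$ is ample; let $\kappa'$ be a K\"ahler form in this class. The $dd^c$-lemma gives $\varphi\leq 0$ with $\omega+dd^c\varphi=\kappa'+\varepsilon[F]$. By the Poincar\'e--Lelong formula, $\varphi$ is continuous except for logarithmic poles along $P$.
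\end{proof}

\subsection{A normality criterion}

Let $S=dd^cu$ be a positive current near $\overline{B}_R\subset\C^m$, with $u$ continuous and with trace measure $\|S\|$. Jensen's formula reads
\[
N(S,R):=\operatorname*{mean}_{\partial B_R}u-u(0)=c_m\int_0^R\frac{\|S\|(B_s)}{s^{2m-1}}\,ds ,
\]
where $c_m>0$ depends only on $m$. Let $g$ be a holomorphic map from a larger ball to $X$, with $g(0)\notin P$. If $u$ and $u'$ are potentials of $g^*\omega$ and $g^*\kappa$, then $u+\varphi\circ g-cu'$ is plurisubharmonic. Since $\varphi\leq0$, the sub-mean value inequality gives
\begin{equation}\label{eq:jensen}
c\,N(g^*\kappa,R)\leq N(g^*\omega,R)-\varphi(g(0)).
\end{equation}

\begin{lem}\label{lem:normal}
Let $g_n\colon B_{R_n}\to X$ be holomorphic maps, with $R_n\to\infty$. Assume that $g_n(0)$ stays in a compact subset of $X\setminus P$, and that $N(g_n^*\omega,R)$ is bounded in $n$ for each $R$. Then a subsequence converges to a meromorphic map $g\colon\C^m\dashrightarrow X$, in the following sense: for each $R$, the convergence is locally uniform on $B_R$ minus an analytic subset that does not contain $0$.
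\end{lem}

\begin{proof}
By a diagonal argument, it is enough to treat one value of $R$. By~\eqref{eq:jensen}, the numbers $N(g_n^*\kappa,4R)$ are bounded, so the forms $g_n^*\kappa$ have bounded mass on $B_{3R}$. Therefore they have potentials $u_n$ on $B_{3R}$ that are bounded in $L^1(B_{2R})$.\footnote{Take any potential $u$, and let $\tilde u$ be its convolution with a fixed radial mollifier of small support. The mass of $dd^cu$ controls $u-\tilde u$ in $L^1(B_{2R})$. It also controls the closed form $dd^c\tilde u$ in $C^\infty$ near $\overline B_{2R}$, so this form has a potential $u'$ that is controlled on $B_{2R}$. Now use $u-\tilde u+u'$.}

Write $u_n=\log\|G_n\|$, where $G_n$ is a holomorphic lift of $g_n$ to $\C^{k+1}\setminus\{0\}$. The sub-mean value inequality bounds $u_n$ from above on $B_R$, and bounds its mean on $\partial B_{2R}$ from below. As $N(g_n^*\kappa,2R)$ is bounded, $u_n(0)$ is bounded from below. By Montel's theorem, a subsequence of $(G_n)$ converges on $B_R$ to a map $G$ with $G(0)\neq0$. Then $g_n$ converges to $[G]$ outside $\{G=0\}$.
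\end{proof}

\section{Flat curves}\label{sec:flat}

This section makes no assumption on $\mu$.

\subsection{Definition}

\begin{defi}
Let $\U$ and $\St$ be the sets of holomorphic maps $\xi\colon\C\to X$ and $\eta\colon\C\to X$ that satisfy, respectively,
\[
\xi^*T^+=dd^c|z|^2,\ \ \xi^*T^-=0\qquad\text{and}\qquad \eta^*T^+=0,\ \ \eta^*T^-=dd^c|z|^2 .
\]
The elements of $\U\cup\St$ are the {\bf flat curves}.
\end{defi}

Both sets are stable under composition with {\bf rigid motions} $z\mapsto az+b$, $|a|=1$. They are exchanged when $f$ is replaced by $f^{-1}$, so each statement below has a symmetric version. If $\xi\in\U$ and $\eta\in\St$, then
\begin{equation}\label{eq:scaling}
z\mapsto f^n(\xi(r_nz))\ \text{ is in }\U,\qquad z\mapsto f^n(\eta(z/r_n))\ \text{ is in }\St .
\end{equation}
On the normalization of a component of $P$, the pull-back of $\omega$ is a positive measure of mass $0$. Thus a flat curve $\gamma$ is not contained in $P$, and $\gamma^{-1}(P)$ is discrete. Note also that $N(\gamma^*\omega,R)=R^2$.

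\subsection{Compactness}

We first show that flat curves cannot stay close to $P$.

\begin{lem}\label{lem:return}
There is $R>0$ such that $\max_{\overline\disk_R}\varphi\circ\gamma\geq-R$ for every flat curve $\gamma$.
\end{lem}

\begin{proof}
Suppose that the inequality fails for $R=n$ and a flat curve $\gamma_n$, for every $n\geq1$. By continuity, there is $R_n>n$ such that the maximum of $\varphi\circ\gamma_n$ on $\overline\disk_{R_n}$ is equal to $-R_n$. Apply \eqref{eq:jensen} on the disk of radius $4R_n$ centered at a point where this maximum is reached. This gives $\int_{\disk_{R_n}}\gamma_n^*\kappa=O(R_n^2)$.

Fix a smooth function $\chi\geq0$, $\chi\not\equiv0$, with compact support in $\disk$, and set $\chi_n(z)=\chi(z/R_n)$. The positive currents
\[
S_n(\beta)=R_n^{-2}\int\chi_n\,\gamma_n^*\beta
\]
have bounded mass; let $S$ be a limit of a subsequence. The $L^2$-norm of $d\chi_n$ does not depend on $n$, so Stokes' formula and the Cauchy--Schwarz inequality give $S_n(d\alpha)=O(1/R_n)$ for every smooth $1$-form $\alpha$. Hence $S$ is closed. It is supported by $P$, because $S_n$ is supported by $\{\varphi\leq-R_n\}$. By the support theorem \cite[\S III.2]{Demailly}, $S$ is a combination of the components of $P$, so that $\theta\cdot[S]=0$.

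On the other hand, write $\omega=\omega_0+dd^cu$ with $\omega_0$ smooth and $u$ continuous on $X$. Then
\[
S_n(\omega_0)=\int\chi\,dd^c|z|^2-R_n^{-2}\int (u\circ\gamma_n)\,dd^c\chi_n .
\]
The last integral is bounded, so $\theta\cdot[S]=\int\chi\,dd^c|z|^2>0$, a contradiction.
\end{proof}

Collapsing $P$ to a point defines a pseudo-distance on $X$:
\[
\delta(x,y)=\min\{\dist(x,y),\ \dist(x,P)+\dist(y,P)\}
\]
(if $P$ is empty, $\delta=\dist$). We say that a sequence of flat curves $\gamma_n$ {\bf converges} to $\gamma$ if $\delta(\gamma_n,\gamma)\to0$ locally uniformly on $\C$. Outside $\gamma^{-1}(P)$, this is the usual locally uniform convergence.

\begin{pro}\label{pro:compact}\leavevmode
\begin{enumerate}
\item There is a non-decreasing function $\m$, with $\m(r)\to0$ as $r\to0$, such that $\delta(\gamma(s),\gamma(t))\leq\m(|s-t|)$ for all flat curves $\gamma$ and all $s,t\in\C$.
\item Every sequence in $\U$ has a subsequence that converges to an element of $\U$. The same holds for $\St$.
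\end{enumerate}
\end{pro}

\begin{proof}
If (1) fails, there are flat curves $\gamma_n$ and points $t_n\to0$ such that $\delta(\gamma_n(0),\gamma_n(t_n))\geq\varepsilon>0$. One of these two points is at distance at least $\varepsilon/2$ from $P$; after a translation, we may assume that it is $\gamma_n(0)$. By Lemma~\ref{lem:normal}, a subsequence of $(\gamma_n)$ converges uniformly near $0$. This is a contradiction.

For (2), let $\xi_n\in\U$. Lemma~\ref{lem:return} gives a bounded sequence $(t_n)$ with $\varphi(\xi_n(t_n))\geq-R$; we may assume that $t_n\to t$. By Lemma~\ref{lem:normal}, a subsequence of $\xi_n(t_n+\cdot)$ converges to a meromorphic map $\xi\colon\C\dashrightarrow X$, which is holomorphic since its source is a curve. The equations defining $\U$ hold for $\xi$ outside a countable set, hence everywhere because there are no atoms. By (1), the subsequence of $(\xi_n)$ converges to $\xi(\cdot-t)$.
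\end{proof}

Together with \eqref{eq:scaling}, assertion (1) shows that
\begin{equation}\label{eq:contraction}
\delta(f^n(x),f^n(y))\leq\m(2r_n)\qquad\text{if }\eta\in\St\text{ and }x,y\in\eta(\disk).
\end{equation}

\subsection{Coincidences}

\begin{lem}\label{lem:coincide}
Let $\gamma_1$ and $\gamma_2$ be flat curves. There are $\tau>0$ and a finite, possibly empty, set $A$ of complex numbers of modulus $1$ such that
\begin{enumerate}
\item $\gamma_1(s)=\gamma_2(as)$ for all $a\in A$ and $s\in\C$;
\item if $(s,t)\in\overline\disk_\tau^{\,2}\setminus\{(0,0)\}$ and $\delta(\gamma_1(s),\gamma_2(t))=0$, then $t=as$ for some $a\in A$.
\end{enumerate}
\end{lem}

\begin{proof}
The sets $\gamma_i^{-1}(P)$ are discrete. So, if $\tau$ is small, the equation in (2) means that $\gamma_1(s)=\gamma_2(t)$. This defines an analytic set of dimension at most $1$, which has finitely many branches through the origin. Let $u\mapsto(s(u),t(u))$ parametrize one of them. Pulling back $\omega$, we get $|s'|=|t'|$. Hence $t'/s'$ is a constant $a$ of modulus $1$, the branch is the line $t=as$, and (1) follows by analytic continuation.
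\end{proof}

\section{Renormalization at Lebesgue points}\label{sec:renorm}

From now on, $\mu$ is absolutely continuous. We denote its support by $K$.

\subsection{Existence of flat curves}

\begin{pro}\label{pro:exist}
For $\mu$-almost every $x$, there are curves $\xi\in\U$ and $\eta\in\St$ with values in $K$, such that $\xi(0)=\eta(0)=x$ and the vectors $\xi'(0)$ and $\eta'(0)$ are linearly independent.
\end{pro}

\begin{proof}
\step{Choice of the point}
The coefficients of $T^\pm$ are measures. Their absolutely continuous parts define measurable semi-positive $(1,1)$-forms $t^\pm$, and $f^*t^\pm=\lambda^{\pm1}t^\pm$ almost everywhere. We view $t^\pm_x$ both as a hermitian form on $T_xX$ and, in a chart, as a constant $(1,1)$-form on $\C^2$. In this chart, set $\sigma_r(v)=x+rv$. Then $\mu$-almost every $x$ has the following properties.
\begin{itemize}
\item[(a)] As $r\to0$, we have $\|\omega\|(x+B_r)=O(r^4)$ and
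\[
r^{-2}\sigma_r^*T^\pm\to t^\pm_x,\qquad r^{-4}\sigma_r^*\mu\to\rho\,\Leb\quad\text{for some }\rho>0 .
\]
\item[(b)] $x\notin P$, and $(f^n)^*t^\pm=\lambda^{\pm n}t^\pm$ at $x$ for all $n\in\Z$.
\item[(c)] Along a sequence of integers $n\to+\infty$, we have $f^n(x)\to x$ and $t^\pm_{f^n(x)}\to t^\pm_x$.
\end{itemize}
Indeed, (a) is Lebesgue's differentiation theorem for measures. Properties (a) and (b) hold $\mu$-almost everywhere because $\mu$ is absolutely continuous. Property (c) is Poincar\'e recurrence, applied to the preimages of a countable basis of open sets under the measurable map $x\mapsto(x,t_x^+,t_x^-)$.

\step{Renormalization}
For $n$ as in (c), define
\[
g_n=f^n\circ\sigma_{r_n},\qquad S_n^\pm=r_n^{-2}\sigma_{r_n}^*T^\pm .
\]
Then $g_n^*T^+=S_n^+$ and $g_n^*T^-=\lambda^{-2n}S_n^-$. By (a), $\|g_n^*\omega\|(B_s)\leq Cs^4$ on balls that exhaust $\C^2$, with $C$ independent of $n$ and $s$. Moreover $g_n(0)\to x\notin P$. So Lemma~\ref{lem:normal} applies, and a subsequence converges to a meromorphic map $g\colon\C^2\dashrightarrow X$ with $g(0)=x$. Let $\Omega$ be the open set on which the convergence is locally uniform. It contains $0$, and it contains all but countably many points of each line through $0$. By (a),
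\begin{equation}\label{eq:limit}
g^*T^+=t^+_x\quad\text{and}\quad g^*T^-=0\qquad\text{on }\Omega .
\end{equation}

We also have $g(\Omega)\subset K$. Otherwise, there is a ball $B\subset \Omega$ such that $g_n(B)$ is disjoint from $K$ for large $n$. Since $\mu$ is invariant, $\mu(\sigma_{r_n}(B))=0$, and this contradicts $\rho>0$.

\step{The form $t_x^+$ is not zero}
Let $u$ be a potential of $T^+$ near $x$. Near the origin, $u\circ g_n$ converges uniformly to $u\circ g$, and the positive currents $S_n^-$ converge weakly to $t_x^-$. Hence, near the origin,
\[
r_n^{-4}\sigma_{r_n}^*\mu=dd^c\big((u\circ g_n)\,S_n^-\big)\longrightarrow dd^c\big((u\circ g)\,t_x^-\big)=t_x^+\wedge t_x^- .
\]
The left hand side tends to $\rho\,\Leb$, so $t_x^+\neq0$.

\step{Conclusion}
Choose $e\in\C^2$ such that the pull-back of $t_x^+$ by $z\mapsto ze$ is $dd^c|z|^2$. The map $z\mapsto g(ze)$ extends to an entire curve $\xi$, with values in $K$. By \eqref{eq:limit} and the absence of atoms, $\xi$ is in $\U$. Property (b) gives
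\[
t^+_{f^n(x)}(D_0g_n\,e)=t^+_x(e),\qquad t^-_{f^n(x)}(D_0g_n\,e)=\lambda^{-2n}t^-_x(e).
\]
By (c), we get $t_x^+(\xi'(0))>0$ and $t_x^-(\xi'(0))=0$ in the limit. The same argument for $f^{-1}$ provides $\eta\in\St$, with values in $K$, such that $\eta(0)=x$, $t_x^+(\eta'(0))=0$ and $t_x^-(\eta'(0))>0$. The two vectors are therefore independent.
\end{proof}

\subsection{Uniqueness}

\begin{pro}\label{pro:unique}
For every $y\in K\setminus P$, there is a curve $\eta\in\St$ with $\eta(0)=y$. It is unique up to a rotation of the variable and, up to rotations, it depends continuously on $y$. The same holds for $\U$.
\end{pro}

\begin{proof}
Existence follows from Propositions~\ref{pro:exist} and \ref{pro:compact}, because sets of full measure are dense in $K$. Continuity follows from uniqueness and compactness.

Suppose that $\eta_1,\eta_2\in\St$ send $0$ to $y$ and do not differ by a rotation. We claim that $y$ has a neighborhood $V$ such that
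\[
\eta(\disk)\ \text{ meets }\ \eta_1(\disk)\cup\eta_2(\disk)\qquad\text{whenever }\eta\in\St\text{ and }\eta(0)\in V .
\]
If not, a sequence of counterexamples converges to some $\eta\in\St$ with $\eta(0)=y$. For $i=1$ or $i=2$, the curves $\eta$ and $\eta_i$ do not differ by a rotation. By Lemma~\ref{lem:coincide}, $(0,0)$ is an isolated solution of $\eta(s)=\eta_i(t)$. An isolated zero of a holomorphic map from a domain of $\C^2$ to $\C^2$ persists under small perturbations, and this contradiction proves the claim.

By \eqref{eq:contraction}, every $x\in V\cap K\setminus P$ satisfies $\delta(f^n(x),f^n(y))\leq2\m(2r_n)$. So there are $\delta$-balls of arbitrarily small radius whose measure is at least $\mu(V)>0$. But a $\delta$-ball of radius $\varepsilon$ is covered by an ordinary ball of radius $\varepsilon$ and the $\varepsilon$-neighborhood of $P$, so its volume goes to $0$ with $\varepsilon$. This contradicts the absolute continuity of $\mu$.
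\end{proof}

\section{Holonomy and flat coordinates}\label{sec:holonomy}

\subsection{Holonomies are rigid motions}

\begin{pro}\label{pro:holonomy}
Let $\xi_1,\xi_2\in\U$, and let $h\colon D\to\C$ be a continuous function on a disk. Assume that, for every $z\in D$, there is $\eta\in\St$ such that $\eta(\disk)$ contains $\xi_1(z)$ and $\xi_2(h(z))$. Then $h$ is a rigid motion.
\end{pro}

\begin{proof}
\step{Renormalization}
Fix any point $z_0\in D$, and set
\begin{gather*}
\xi_{1,n}(s)=f^n(\xi_1(z_0+r_ns)),\qquad \xi_{2,n}(t)=f^n(\xi_2(h(z_0)+r_nt)),\\
h_n(s)=\big(h(z_0+r_ns)-h(z_0)\big)/r_n .
\end{gather*}
By \eqref{eq:scaling}, the curves $\xi_{i,n}$ are in $\U$. We pass to a subsequence along which they converge to curves $\gamma_i\in\U$. Let $\tau$ and $A$ be given by Lemma~\ref{lem:coincide} for $\gamma_1$ and $\gamma_2$. By \eqref{eq:contraction}, $\delta(\xi_{1,n}(s),\xi_{2,n}(h_n(s)))\leq\m(2r_n)$. Consequently,
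\begin{equation}\label{eq:graph}
\text{if }\ (s_n,h_n(s_n))\to(s,t)\in\overline\disk_\tau^{\,2}\setminus\{(0,0)\},\ \text{ then }\ t=as\ \text{ with }a\in A ;
\end{equation}
this also applies to limits of subsequences.

\step{The function $h$ is Lipschitz}
By \eqref{eq:graph}, if $n$ is large, $|h_n|$ does not take the value $\tau$ on $\overline\disk_{\tau/2}$. As $h_n$ is continuous and $h_n(0)=0$, we have $|h_n|<\tau$ on this disk. Using \eqref{eq:graph} again, we get $|h_n(s)|\leq|s|+o(1)$ uniformly on $\overline\disk_{\tau/2}$. Thus, for every $z_0\in D$ and $L>1$, there are arbitrarily small circles centered at $z_0$ on which
\[
|h(z)-h(z_0)|\leq L|z-z_0| .
\]
Given a segment $[p,p']\subset D$, let $z_0$ be its last point such that $|h(z_0)-h(p)|\leq L|z_0-p|$. The previous inequality forces $z_0=p'$. So $h$ is Lipschitz.

\step{Conclusion}
By Rademacher's theorem, $h$ is differentiable at almost every $z_0$. At such a point, $h_n$ converges to the $\R$-linear map $D_{z_0}h$. By \eqref{eq:graph}, the ratio $D_{z_0}h(s)/s$ takes its values in the finite set $A$, so it is a constant of modulus $1$. Hence $\bar\partial h=0$ and $|\partial h|=1$ almost everywhere. A Lipschitz solution of $\bar\partial h=0$ is holomorphic, and then $h'$ is constant.
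\end{proof}

\subsection{Flat maps}

\begin{defi}
Let $a,b\in(0,\infty]$. A meromorphic map $\Phi\colon\disk_a\times\disk_b\dashrightarrow X$ is {\bf flat} if $\Phi^*T^+=dd^c|z|^2$ and $\Phi^*T^-=dd^c|w|^2$ outside its indeterminacy set (which is discrete).
\end{defi}

A flat map contracts no curve, since $\Phi^*\omega$ is a K\"ahler form. It is therefore a local biholomorphism on an open set $W$ whose complement has measure $0$. On $W$, the pull-back $\Phi^*\mu$ is a positive constant times $\Leb$; in particular $\Phi(W)\subset K$.

\begin{pro}\label{pro:chart}
There is a flat map on some bidisk.
\end{pro}

\begin{proof}
Take $x\notin P$ and curves $\xi_0\in\U$ and $\eta_0\in\St$ through $x$, as in Proposition~\ref{pro:exist}. They are transverse at $x$. Choose $r<1$ such that $\xi_0(\overline\disk_r)$ and $\eta_0(\overline\disk_r)$ lie in a chart disjoint from $P$, and $(0,0)$ is the only solution of $\xi_0(s)=\eta_0(t)$ in $\overline\disk_r^{\,2}$. By Rouch\'e's theorem, if $(\xi,\eta)$ is close to $(\xi_0,\eta_0)$, the equation $\xi(s)=\eta(t)$ has a unique solution in $\disk_r^2$, and this solution is a continuous function of $(\xi,\eta)$.

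For small $z$ and $w$, the points $\xi_0(z)$ and $\eta_0(w)$ are in $K\setminus P$. Proposition~\ref{pro:unique} gives curves $\eta_z\in\St$ and $\xi_w\in\U$, close to $\eta_0$ and $\xi_0$, with
\[
\eta_z(0)=\xi_0(z)\quad\text{and}\quad\xi_w(0)=\eta_0(w).
\]
Let $\Phi(z,w)$ be the intersection point of $\xi_w(\disk_r)$ and $\eta_z(\disk_r)$.

Fix $w$, and write $\Phi(z,w)=\xi_w(h(z))$ with $h(z)\in\disk_r$. The function $h$ is continuous, because $\eta_z$ is continuous in $z$ up to rotations. Since $\eta_z(\disk)$ contains $\xi_0(z)$ and $\xi_w(h(z))$, Proposition~\ref{pro:holonomy} shows that $h$ is a rigid motion. Thus $\Phi(\cdot,w)$ is the restriction of an element of $\U$. Symmetrically, $\Phi(z,\cdot)$ is the restriction of an element of $\St$. By Hartogs' theorem on separate analyticity, $\Phi$ is holomorphic.

A local potential $u$ of $\Phi^*T^+$ satisfies $u_{z\bar z}=1$ and $u_{w\bar w}=0$, as one sees on horizontal and vertical disks. Positivity forces $u_{z\bar w}=0$, so $\Phi^*T^+=dd^c|z|^2$. In the same way, $\Phi^*T^-=dd^c|w|^2$.
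\end{proof}

\subsection{Extension to $\C^2$}

We use the meromorphic version of Hartogs' lemma.

\begin{thm}[Rothstein \cite{Rothstein}; see \cite{Siu} and \cite{JP}]\label{thm:rothstein}
Let $F$ be a holomorphic function on a bidisk $D\times D'$. If $F(\cdot,w)$ extends meromorphically to $\C$ for every $w\in D'$, then $F$ extends meromorphically to $\C\times D'$.
\end{thm}

\begin{pro}\label{pro:global}
There is a flat map $\Phi\colon\C^2\dashrightarrow X$.
\end{pro}

\begin{proof}
We show that a flat map $\Phi$ on $\disk_a\times\disk_b$ extends to a flat map on $\C\times\disk_b$. It then suffices to apply this statement and its symmetric version to the map of Proposition~\ref{pro:chart}.

\step{Horizontal disks extend}
The points $p=(z_0,w_0)\in W$ with $\Phi(p)\notin P$ form a dense set. For such a point, Proposition~\ref{pro:unique} gives $\xi\in\U$ with $\xi(0)=\Phi(p)$. Near $t=0$, write $\xi(t)=\Phi(z(t),w(t))$. Pulling back $T^-$ and $T^+$, we find $w'=0$ and $|z'|=1$. So $\Phi(\cdot,w_0)$ extends to an element of $\U$. This holds for a dense set of values $w_0\in\disk_b$, hence for all of them by Proposition~\ref{pro:compact}.

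\step{The map extends}
Every horizontal disk contains the center of a small bidisk that $\Phi$ maps holomorphically into an affine chart of $\P^k$. Apply Theorem~\ref{thm:rothstein} to the coordinates of $\Phi$ in this chart. The extensions glue to a meromorphic map $\Phi\colon\C\times\disk_b\dashrightarrow X$, whose restriction to each horizontal line is in $\U$.

\step{The extension is flat}
Let $\Theta$ be one of the currents $\Phi^*T^+-dd^c|z|^2$ and $\Phi^*T^--dd^c|w|^2$. It is defined outside the indeterminacy set $I$, and its local potentials are continuous and harmonic in $z$. So its coefficients are annihilated by $\partial_z\partial_{\bar z}$. Pair one of them with a test function of $w$ supported in a disk $D'\Subset\disk_b$. The result is a harmonic function of $z$, defined outside the discrete set $Z$ of first coordinates of points of $I\cap(\C\times\overline{D'})$. It vanishes on $\disk_a\setminus Z$, hence identically. Thus $\Theta=0$ on $(\C\setminus Z)\times D'$. A continuous function that is pluriharmonic outside a curve is pluriharmonic, so $\Theta=0$.
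\end{proof}

\section{Crystallographic group and conclusion}\label{sec:conclusion}

Let $\Phi\colon\C^2\dashrightarrow X$ be a flat map, and let $W$ be the open set where it is a local biholomorphism. We shall use the following remark twice. If a germ of holomorphic map multiplies $dd^c|z|^2$ by a constant $\alpha>0$ and $dd^c|w|^2$ by a constant $\beta>0$, then it has the form
\begin{equation}\label{eq:affine}
(z,w)\mapsto(az+a',bw+b'),\qquad|a|^2=\alpha,\quad|b|^2=\beta .
\end{equation}

\subsection{The torus}

Let $G$ be the group of maps $\gamma$ of the form \eqref{eq:affine}, with $\alpha=\beta=1$, that satisfy $\Phi\circ\gamma=\Phi$. It is a group of Euclidean isometries, and it is discrete because $\Phi$ is locally injective on $W$.

Suppose that $p,p'\in W$ and $\Phi(p)=\Phi(p')$. The germ $\Phi^{-1}\circ\Phi$ that sends $p$ to $p'$ preserves $dd^c|z|^2$ and $dd^c|w|^2$, so it extends to an element of $G$. Hence the fibers of $\Phi_{|W}$ are the orbits of $G$.

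Let $\Delta$ be an open Dirichlet fundamental domain for $G$. The map $\Phi$ is injective on $\Delta\cap W$, and $\mu$ is finite; so $\Delta$ has finite volume. An open convex set of finite volume is bounded, and therefore $G$ is cocompact. By Bieberbach's theorem \cite[\S3.2]{Wolf}, the translations in $G$ form a lattice $\Lambda$ of $\C^2$, which has finite index in $G$. Set
\[
Y=\C^2/\Lambda,\qquad X_0=\C^2/G,
\]
and let $q\colon Y\to X_0$ be the quotient by the finite group $G/\Lambda$.

\subsection{Proof of the main theorem}

The map $\Phi$ induces a meromorphic map $X_0\dashrightarrow X$ between compact surfaces. It is dominant and generically injective, hence bimeromorphic. Let $\pi$ be its inverse. Since $\Phi$ contracts no curve, the graph of $\pi$ projects to $X$ with finite fibers. A finite bimeromorphic map onto a smooth surface is an isomorphism, so $\pi\colon X\to X_0$ is a birational morphism.

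The open set $\Phi(W)$ is dense in $X$, so there are $p,p'\in W$ with $f(\Phi(p))=\Phi(p')$. The germ $\Phi^{-1}\circ f\circ\Phi$ that sends $p$ to $p'$ multiplies $dd^c|z|^2$ by $\lambda$ and $dd^c|w|^2$ by $\lambda^{-1}$. It extends to an affine map $M$ of the form \eqref{eq:affine}, and $f\circ\Phi=\Phi\circ M$ on $\C^2$ by analytic continuation. This relation shows that $M$ normalizes $G$, hence also $\Lambda$. So $M$ induces automorphisms $\hat f$ of $Y$ and $f_0$ of $X_0$, and
\[
\pi\circ f=f_0\circ\pi,\qquad q\circ\hat f=f_0\circ q .
\]

Finally, let $C\subset Y$ be the union of the curves that are fixed pointwise by a non-trivial element of $G/\Lambda$. It is $\hat f$-invariant. Since $\hat f$ multiplies $dd^c|z|^2$ and $dd^c|w|^2$ by $\lambda$ and $\lambda^{-1}$, both forms have integral $0$ on $C$, and $C$ is empty. Thus $X_0$ is an orbifold with isolated quotient singularities, and $q$ is a finite orbifold cover. The pair $(X,f)$ is a Kummer example. \qed

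\end{document}
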